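# A short proof of the Khintchine dichotomy for nonlinear images of self-similar measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shao proved Khintchine's dichotomy for $C^{1+\alpha}$ images of self-similar measures on $\mathbb R^d$. We give a simpler proof. Like Shao's, it starts from the equidistribution theorem of Bénard, He and Zhang for the self-similar measure itself, but it otherwise uses only classical facts. The simplex lemma replaces Margulis functions and almost random walks. A comparison with Lebesgue measure replaces the two theorems that convert equidistribution into the convergence and divergence statements.

## 1. Introduction

Let $|\cdot|$ be the supremum norm and $\|\cdot\|$ the associated operator norm. For a function $\Psi\ge0$, let $W(\Psi)$ be the set of $y\in\mathbb R^d$ such that $|qy-p|<\Psi(q)$ for infinitely many $(p,q)\in\mathbb Z^d\times\mathbb Z_{>0}$.

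Let $\lambda$ be a probability measure on the similarities $\phi(s)=r_\phi O_\phi s+b_\phi$ of $\mathbb R^d$, where $r_\phi>0$ and $O_\phi\in O(d)$. Assume that no proper affine subspace is invariant under $\lambda$-almost every $\phi$, and that for some $\varepsilon_0>0$,

$$\int\big(r_\phi^{\varepsilon_0}+r_\phi^{-\varepsilon_0}+|b_\phi|^{\varepsilon_0}\big)\,d\lambda<\infty,\qquad \ell:=-\int\log r_\phi\,d\lambda>0 .$$

The associated *self-similar measure* is the unique probability measure $\sigma$ with $\sigma=\int\phi_*\sigma\,d\lambda(\phi)$; see [BP].

Let $h$ be a $C^1$ map from a neighbourhood of $K=\operatorname{supp}\sigma$ to $\mathbb R^d$. Assume that for some $H\ge1$ and $\alpha\in(0,1]$, and all $v,w\in K$,

$$\|Dh(w)\|\le H,\quad |\det Dh(w)|\ge H^{-1},\quad |h(v)-h(w)-Dh(w)(v-w)|\le H|v-w|^{1+\alpha}.\tag{1}$$

We call a measure $\nu=h_*\sigma$ of this form *admissible*.

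**Theorem 1** (Shao [Sh, Theorem 1]). *Let $\nu$ be admissible and let $\Psi:\mathbb Z_{>0}\to[0,\infty)$ be non-increasing. Then*

$$\nu(W(\Psi))=\begin{cases}0&\text{if }\sum_q\Psi(q)^d<\infty,\\ 1&\text{if }\sum_q\Psi(q)^d=\infty.\end{cases}$$

Shao also assumes that $Dh$ is Hölder on $K$, which we do not use.

### Previous results

For Lebesgue measure on $[0,1]^d$, Theorem 1 is the classical theorem of Khintchine [Kh]; see [Ca, Chapter VII]. Khalil and Luethi [KL] proved it for certain rational self-similar measures of large dimension. Bénard, He and Zhang [BHZ1, BHZ2] proved it for all self-similar measures, by establishing the equidistribution result stated below as Theorem A.

To my knowledge, the only proof for nonlinear $h$ is Shao's. It linearises $h$ on small copies of $\sigma$ and applies Theorem A to each copy, following [BHZ1, Proposition 6.1]. We keep that idea. Shao's proof has two further components.

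1. The base points of the copies must stay away from the cusp. Shao introduces almost random walks and shows that the base points form one. Their recurrence is proved by smoothing and truncating a Margulis function imported from [BHZ2, §5].
2. Equidistribution must be converted into the dichotomy. Shao cites [BHZ2, Theorems 9.2 and 9.3]. The first is the convergence theorem of [KL]. The second is a Schmidt-type counting theorem, proved with decay of matrix coefficients and estimates for truncated Siegel transforms.

### What is new

We remove both components.

For the first, a subexponential bound on the height of the base points is enough. Lemma 4 obtains it from the simplex lemma of Davenport and Schmidt. The use of that lemma for fractal measures goes back to Pollington and Velani [PV]; see also [DFSU].

For the second, we group the denominators into long blocks $[Q,Q^{1+\eta})$ and use a single test function for each block. Correlations between nearby blocks can then be bounded trivially. The resulting criterion is a series that does not depend on the measure, so we never have to evaluate it. This gives the following statement.

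**Theorem 2.** *Let $\nu,\nu'$ be admissible measures on $\mathbb R^d$. Let $\psi:(0,\infty)\to[0,\infty)$ be non-increasing, and put $\psi^+(w)=2\psi(w/2)$. If $\nu(W(\psi))>0$, then $\nu'(W(\psi^+))=1$.*

*Proof of Theorem 1 from Theorem 2.* Lebesgue measure $\mathrm{Leb}$ on $[0,1]^d$ is admissible: take $h=\mathrm{id}$ and $\lambda$ uniform on the maps $s\mapsto(s+e)/2$, $e\in\{0,1\}^d$. Put $\psi(w)=\Psi(\lceil w\rceil)$ and $\psi^-(w)=\frac12\psi(2w)$, so that $(\psi^-)^+=\psi$. By the integral test, each series $\sum\psi^\pm(q)^d$ converges if and only if $\sum\Psi(q)^d$ does.

In the convergent case, Khintchine's theorem gives $\mathrm{Leb}(W(\psi^+))=0$, so Theorem 2 forces $\nu(W(\psi))=0$. In the divergent case, it gives $\mathrm{Leb}(W(\psi^-))=1$, so Theorem 2 gives $\nu(W(\psi))=1$. ∎

The rest of the paper proves Theorem 2, using no result of [Sh]. Theorem A is deep, and we take it as given, exactly as Shao does. It concerns only $\sigma$ and does not involve $h$. We do not reprove Shao's auxiliary results on almost random walks and on general quotients of $\mathrm{SL}_{d+1}(\mathbb R)$, since Theorem 1 does not need them.

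## 2. Tools

Put $n=d+1$ and $G=\mathrm{SL}_n(\mathbb R)$. Let $X=G/\mathrm{SL}_n(\mathbb Z)$ be the space of lattices of covolume one in $\mathbb R^n$, with invariant probability measure $m$. Write

$$g_t=\begin{pmatrix}e^tI_d&0\\0&e^{-dt}\end{pmatrix},\qquad u(y)=\begin{pmatrix}I_d&y\\0&1\end{pmatrix},$$

$$\Lambda_y=u(y)\mathbb Z^n=\{(qy-p,q):p\in\mathbb Z^d,\ q\in\mathbb Z\}.$$

Then $g_tu(y)=u(e^{nt}y)g_t$.

Let $\operatorname{ht}(x)$ be the reciprocal of the length of a shortest nonzero vector of $x\in X$. Clearly $\operatorname{ht}(\Lambda_y)=1$ and $\operatorname{ht}(gx)\le\|g^{-1}\|\operatorname{ht}(x)$.

For smooth $f:X\to\mathbb R$, let $\mathcal S(f)$ be the sum of the supremum norms of $f$ and of its derivatives of order at most $\lceil d(d+1)/4\rceil$ along a fixed basis of the Lie algebra of $G$. A *test function* is a smooth $f$ with $\mathcal S(f)<\infty$. Constants implied by $\ll$ may depend on the admissible measures and on fixed parameters, but never on times, lattices or test functions.

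We use the following standard facts.

* **(F1)** $|f(u(z)x)-f(x)|\ll\mathcal S(f)\min(1,|z|)$, by the mean value theorem.
* **(F2)** Let $U_\delta=\{g\in G:\|g-I\|<\delta,\ \|g^{-1}-I\|<\delta\}$, where $0<\delta\le1$. For every $E\subset X$ there is a test function $f:X\to[0,1]$ that equals $1$ on $E$, vanishes outside $U_\delta E$, and has $\mathcal S(f)\ll\delta^{-M}$, with $M=M(d)>0$. To obtain it, convolve the indicator of $U_{\delta/3}E$ with a bump function supported in $U_{\delta/3}$.
* **(F3)** $m\{\operatorname{ht}\ge\rho\}\le(2/\rho)^n$, by Siegel's mean value theorem [Si].
* **(F4)** The injectivity radius satisfies $\operatorname{inj}(x)^{-1}\ll\operatorname{ht}(x)^n$ [KM, Proposition 3.5].

**Theorem A** (Bénard–He–Zhang [BHZ2, Theorem 1.2]). *Let $\sigma$ be a self-similar measure as in §1. There is $c>0$ such that for all test functions $f$, all $x\in X$ and all $t>0$,*

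$$\Big|\int f(g_tu(s)x)\,d\sigma(s)-m(f)\Big|\ll\mathcal S(f)\operatorname{inj}(x)^{-1}e^{-ct}.$$

We apply this after a linear change of variables. For $A\in\mathrm{GL}_d(\mathbb R)$ put

$$[A]=\max(\|A\|,\|A^{-1}\|),\qquad \hat A=|\det A|^{-1/n}\operatorname{diag}(A,1).$$

Since $\det\hat A=\pm1$, this matrix acts on $X$ and preserves $m$. Moreover $\|\hat A^{\pm1}\|\le[A]^2$ and $g_tu(As)=\hat Ag_tu(s)\hat A^{-1}$. Apply Theorem A to the function $f\circ\hat A$ and the point $\hat A^{-1}x$. With (F4), this gives, uniformly in $A$ and for some $M'=M'(d)$,

$$\Big|\int f(g_tu(As)x)\,d\sigma(s)-m(f)\Big|\ll\mathcal S(f)\,[A]^{M'}\operatorname{ht}(x)^ne^{-ct}.\tag{2}$$

The next lemma is known [BHZ2, §4.1]. We deduce it from (2), so that Theorem A is the only result we take from that paper.

**Lemma 3.** *Uniformly over affine hyperplanes $L\subset\mathbb R^d$ and $t>0$,*

$$\sigma\{s:\operatorname{dist}(s,L)\le e^{-nt}\}\ll e^{-t}+e^{-ct}.$$

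*Proof.* Choose a Euclidean isometry $s\mapsto y=As+b$ that maps $L$ onto $\{y_1=0\}$. By Minkowski's linear forms theorem there are integers $q,p_2,\dots,p_d$, not all zero, with

$$e^{-dt}|q|\le e^{-t/d},\qquad e^t|qy_i-p_i|\le e^{-t/d}\quad(2\le i\le d).$$

If $\operatorname{dist}(s,L)\le e^{-nt}$, then also $e^t|qy_1|\ll e^{-dt}|q|\le e^{-t/d}$. Hence $g_t\Lambda_y=g_tu(As)\Lambda_b$ lies in $E=\{\operatorname{ht}\ge c_0e^{t/d}\}$, where $c_0=c_0(d)>0$.

Take $f$ from (F2) for this $E$ and $\delta=1$. Then $\mathcal S(f)\ll1$, and $m(f)\ll e^{-t}$ by (F3). Now apply (2) with $x=\Lambda_b$. ∎

## 3. Linearisation and the simplex lemma

A quantity is *exponentially small* if it is $O(e^{-at})$ for some $a>0$. Call a family $(Z_t)_{t\ge0}$ of nonnegative random variables *tame* if $\mathbb P(Z_t>e^{\varepsilon t})$ is exponentially small for every $\varepsilon>0$. Sums, products and positive powers of tame families are tame. Splitting according to whether $Z_t>e^{at/2}$ shows that

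$$\mathbb E\min(1,e^{-at}Z_t)\text{ is exponentially small whenever }Z_t\text{ is tame and }a>0.\tag{3}$$

Fix an admissible $\nu=h_*\sigma$. After translating the coordinates in the domain of $h$, we may assume $0\in K$. Stationarity gives $\phi(K)\subset K$ for $\lambda$-almost every $\phi$.

Let $\phi_1,\phi_2,\dots$ be independent with law $\lambda$. For small $\gamma\in(0,1]$ we have $\mathbb E\,r_{\phi_1}^\gamma<1$ and $\mathbb E|b_{\phi_1}|^\gamma<\infty$. So the increments of the sequence $\phi_1\circ\dots\circ\phi_N(0)$ have geometrically decaying $\gamma$-th moments. The sequence therefore converges almost surely to a point $\xi$ with $\mathbb E|\xi|^\gamma<\infty$. The law of $\xi$ is stationary, so it is $\sigma$. Thus $Y=h(\xi)$ has law $\nu$.

For $t\ge0$ let $N=\lfloor nt/\ell\rfloor$, and let $\mathcal F_t$ be the sigma-algebra generated by $\phi_1,\dots,\phi_N$. Put $\Phi_t=\phi_1\circ\dots\circ\phi_N$, with linear part $r_tO_t$. Then $\xi=\Phi_t(\xi_t)$, where $\xi_t$ has law $\sigma$ and is independent of $\mathcal F_t$. Define the $\mathcal F_t$-measurable variables

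$$Y_t=h(\Phi_t(0)),\qquad A_t=e^{nt}r_t\,Dh(\Phi_t(0))\,O_t,$$

and define the remainder $R_t$ by

$$Y=Y_t+e^{-nt}(A_t\xi_t+R_t).\tag{4}$$

Chernoff's bound for $\log r_t=\sum_{i\le N}\log r_{\phi_i}$ shows that $e^{nt}r_t$ and its reciprocal are tame. Markov's inequality shows that $|\xi_t|$ is tame. By (1), $Dh$ and its matrix inverse are bounded on $K$, and

$$|R_t|\ll e^{-\alpha nt}\big(e^{nt}r_t|\xi_t|\big)^{1+\alpha}.$$

Consequently

$$[A_t],\qquad e^{\alpha nt}|R_t|,\qquad |A_t\xi_t+R_t|\qquad\text{are tame.}\tag{5}$$

**Lemma 4.** *The family $\operatorname{ht}(g_t\Lambda_Y)$ is tame.*

*Proof.* Fix $0<\varepsilon\le\alpha$ and put $\delta=\varepsilon/n$. For a large integer $k$, let $B_k$ be the event that some rational point $p/q$ satisfies

$$1\le q\le e^{(d-\delta)k},\qquad |Y-p/q|\le e^{-(n+\delta)k}.$$

We first show that $\mathbb P(B_k)$ is exponentially small in $k$.

Let $\mathcal Q_k$ be the set of rational points of denominator at most $e^{(d-\delta)k}$ in the cube $\{y:|y-Y_k|\le e^{-(n-\delta)k}\}$. Any $n$ affinely independent points of $\mathcal Q_k$ would span a simplex of volume at least $e^{-n(d-\delta)k}/d!$. For large $k$ this exceeds the volume $2^de^{-d(n-\delta)k}$ of the cube. So $\mathcal Q_k$ lies in a hyperplane $L_k$; this is the simplex lemma. We choose $L_k$ as a function of the finite set $\mathcal Q_k$, so that it is $\mathcal F_k$-measurable.

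By (4) and (5), outside an event of exponentially small probability,

$$|Y-Y_k|\le\tfrac12e^{-(n-\delta)k},\qquad |R_k|\le e^{-\delta k},\qquad \|A_k^{-1}\|\le\tfrac12e^{\delta k/2}.$$

If these bounds hold and $B_k$ occurs, then $p/q\in\mathcal Q_k\subset L_k$, and (4) gives

$$|A_k\xi_k-e^{nk}(p/q-Y_k)|\le2e^{-\delta k}.$$

So $\xi_k$ is within $e^{-\delta k/2}$ of the hyperplane $e^{nk}A_k^{-1}(L_k-Y_k)$. This hyperplane is independent of $\xi_k$. By Lemma 3, $\mathbb P(B_k)$ is exponentially small.

Now suppose that $t$ is large and $\operatorname{ht}(g_t\Lambda_Y)>e^{\varepsilon t}$. Then some nonzero $(p,q)\in\mathbb Z^n$ satisfies

$$|qY-p|<e^{-(1+\varepsilon)t},\qquad |q|<e^{(d-\varepsilon)t}.$$

Necessarily $q\ne0$, so we may take $q\ge1$. Define $\tau\in[t/n,t]$ by $e^{n\tau}=qe^t$. Then

$$|Y-p/q|\le e^{-n\tau-\varepsilon t}\le e^{-(n+\varepsilon)\tau},\qquad q^n\le q^de^{(d-\varepsilon)t}=e^{nd\tau-\varepsilon t}\le e^{n(d-\delta)\tau}.$$

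Since $\varepsilon>\delta$ and $\tau$ is large, $B_{\lceil\tau\rceil}$ occurs. Therefore

$$\mathbb P\big(\operatorname{ht}(g_t\Lambda_Y)>e^{\varepsilon t}\big)\le\sum_{k\ge t/n}\mathbb P(B_k),$$

which is exponentially small. ∎

## 4. A Borel–Cantelli lemma along lacunary times

**Lemma 5.** *There is $\beta=\beta(\nu)>0$ such that for all test functions $f,\varphi$ and all $T>0$ and $0\le T'\le T/2$,*

$$\Big|\mathbb E\Big[\varphi(g_{T'}\Lambda_Y)\big(f(g_T\Lambda_Y)-m(f)\big)\Big]\Big|\ll\mathcal S(\varphi)\mathcal S(f)e^{-3\beta T}.$$

*Proof.* We may assume $\mathcal S(f)=\mathcal S(\varphi)=1$. Write $T=t+\tau$ with $\tau=\alpha t/2$. Then $T'\le3t/4$.

Put $x_t=g_t\Lambda_{Y_t}$. By (4), $g_t\Lambda_Y=u(A_t\xi_t+R_t)x_t$. Hence $\operatorname{ht}(x_t)$ is tame, by (5) and Lemma 4. Also

$$g_T\Lambda_Y=u(e^{n\tau}R_t)\;g_\tau u(A_t\xi_t)x_t,$$

$$g_{T'}\Lambda_Y=u\big(e^{-n(t-T')}(A_t\xi_t+R_t)\big)\;g_{T'}\Lambda_{Y_t}.$$

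By (5), the arguments of the two leading factors $u(\cdot)$ are bounded by tame families times $e^{-\alpha nt/2}$ and $e^{-nt/4}$ respectively. By (F1) and (3), deleting these factors changes the expectation by an exponentially small amount. What remains is

$$\mathbb E\Big[\varphi(g_{T'}\Lambda_{Y_t})\big(f(g_\tau u(A_t\xi_t)x_t)-m(f)\big)\Big].$$

Condition on $\mathcal F_t$. This fixes $Y_t$, $A_t$ and $x_t$, while $\xi_t$ still has law $\sigma$. By (2) and the trivial bound, the absolute value of the expectation is

$$\ll\mathbb E\min\big(1,\ [A_t]^{M'}\operatorname{ht}(x_t)^ne^{-c\alpha t/2}\big).$$

This is exponentially small by (3). Since $t\ge2T/3$, the lemma follows. ∎

**Corollary 6.** *Let $\eta>0$ and $t_j=(1+\eta)^j$. Let $f_j:X\to[0,1]$ be test functions with $\mathcal S(f_j)\ll e^{\beta t_j}$. Then, for $\nu$-almost every $y$,*

$$\sum_jf_j(g_{t_j}\Lambda_y)=\infty\quad\Longleftrightarrow\quad\sum_jm(f_j)=\infty.$$

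*Proof.* Put $Z_j=f_j(g_{t_j}\Lambda_Y)$. Lemma 5 with $\varphi=1$ gives $\mathbb EZ_j=m(f_j)+O(e^{-2\beta t_j})$. So if $\sum m(f_j)<\infty$, then $\sum Z_j<\infty$ almost surely.

Otherwise $\mu_J:=\sum_{j\le J}\mathbb EZ_j\to\infty$, and we use the usual second moment argument. If $t_i\le t_j/2$, Lemma 5 gives

$$\operatorname{Cov}(Z_i,Z_j)=\mathbb E\big[Z_i(Z_j-m(f_j))\big]-\mathbb EZ_i\cdot\big(\mathbb EZ_j-m(f_j)\big)=O(e^{-\beta t_j}).$$

For each $j$ there are only $O_\eta(1)$ other indices $i\le j$, and for these $\operatorname{Cov}(Z_i,Z_j)\le\mathbb EZ_j$. Hence

$$\operatorname{Var}\Big(\sum_{j\le J}Z_j\Big)\ll\mu_J+\sum_jje^{-\beta t_j}\ll\mu_J+1.$$

By Chebyshev's inequality, $\mathbb P(\sum_{j\le J}Z_j\le\mu_J/2)\to0$. So $\sum Z_j=\infty$ almost surely. ∎

## 5. Proof of Theorem 2

**A trivial case.** Suppose $\psi(w)>w^{-1/d}$ for arbitrarily large $w$. In particular $\psi>0$ everywhere. For each such $w>1$ and every $y$, Dirichlet's theorem gives $(p,q)$ with

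$$1\le q\le w,\qquad |qy-p|\le w^{-1/d}<\psi(q).$$

Either infinitely many pairs arise in this way, or one of them has $qy=p$, in which case all its positive multiples are solutions. So $W(\psi^+)\supset W(\psi)=\mathbb R^d$.

We may therefore assume that $\psi(w)\le w^{-1/d}$ for all large $w$.

**One test function for each block.** Let

$$\beta=\min(\beta(\nu),\beta(\nu')),\qquad \eta=\frac{\beta}{(d+3)M},\qquad t_j=(1+\eta)^j.$$

Let $E_j\subset X$ be the set of lattices that meet

$$V_j=g_{t_j}\big\{(z,w)\in\mathbb R^d\times\mathbb R:\ e^{dt_j}\le w<e^{dt_{j+1}},\ |z|<\psi(w)\big\}.$$

By our assumption on $\psi$, for large $j$ every $v\in V_j$ has $|v|\le e^{d\eta t_j}$.

Let $f_j$ be given by (F2) for the set $E_j$ and $\delta_j=e^{-(d+3)\eta t_j}$. Then $\mathcal S(f_j)\ll e^{\beta t_j}$, so Corollary 6 applies to the sequence $(f_j)$ for both $\nu$ and $\nu'$.

**From $\nu$ to $\nu'$.** If $y\in W(\psi)$, then $g_{t_j}\Lambda_y\in E_j$ for infinitely many $j$, so $\sum f_j(g_{t_j}\Lambda_y)=\infty$. Since $\nu(W(\psi))>0$, Corollary 6 for $\nu$ gives $\sum m(f_j)=\infty$.

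It follows that $\nu'$-almost every $y$ has these two properties:

* **(a)** $f_j(g_{t_j}\Lambda_y)>0$ for infinitely many $j$;
* **(b)** $\operatorname{ht}(g_{(1+2\eta)t_j}\Lambda_y)<\frac12e^{\eta t_j}$ for all large $j$.

Property (a) comes from Corollary 6 for $\nu'$. Property (b) comes from Lemma 4 for $\nu'$ and the first Borel–Cantelli lemma. It remains to show that such a $y$ lies in $W(\psi^+)$.

**Removing the smoothing.** Take a large $j$ as in (a), and write $t=t_j$. Since $g_t\Lambda_y\in U_{\delta_j}E_j$, there are $(p,q)\in\mathbb Z^n$ and $v=g_t(z,w)\in V_j$ with

$$|g_t(qy-p,q)-v|\le\delta_j|v|\le e^{-3\eta t}.$$

In coordinates, this gives

$$|q-w|\le e^{(d-3\eta)t}\le w/2,\qquad |qy-p|<\psi(w)+e^{-(1+3\eta)t}.$$

In particular $\frac12e^{dt}\le q\le2w<2e^{d(1+\eta)t}$.

If $\psi(w)<e^{-(1+3\eta)t}$, then $g_{(1+2\eta)t}(qy-p,q)$ is a nonzero vector of length at most $2e^{-\eta t}$, contradicting (b). So $\psi(w)\ge e^{-(1+3\eta)t}$, and therefore

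$$|qy-p|<2\psi(w)\le2\psi(q/2)=\psi^+(q).$$

This holds for infinitely many $j$, and $q\ge\frac12e^{dt_j}\to\infty$. Hence $y\in W(\psi^+)$. This proves Theorem 2, and with it Theorem 1. ∎
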